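# One-sided antipodes and Frobenius functors without exactness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottegoni, Ferri and Saracco proved, under exactness hypotheses, that the free Hopf module functor of a braided bimonoid is Frobenius if and only if the bimonoid has an anti-multiplicative and anti-comultiplicative right antipode. We give a characterisation with no hypothesis on the category, and extend it to bimonads on arbitrary categories. Their test on the Hopf module $B\otimes B$ is replaced by a test on $B\otimes B\otimes B$, and we construct an abelian symmetric monoidal category in which the original test fails. We also show that the two conditions on the antipode are independent over every field.

## 1. Known results and new results

Let $(B,m,u,\Delta,\varepsilon)$ be a bimonoid in a braided monoidal category $\mathcal V$. A *right antipode* is a morphism $S\colon B\to B$ with $m(B\otimes S)\Delta=u\varepsilon$. Let $F=-\otimes B$ be the free Hopf module functor. It is *Frobenius* if some functor is both left and right adjoint to it. For a Hopf module $M$, let $\sigma_M\colon M^{\mathrm{co}B}\to M\otimes_B\mathbb 1$ be the canonical map, whenever both objects exist.

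One-sided Hopf algebras were introduced by Green, Nichols and Taft [GNT]. Saracco [Sa] related them to the Frobenius property for bialgebras over a commutative ring. The most general previous result I know is the following.

**Theorem** (Bottegoni–Ferri–Saracco [BFS, Theorem 4.4]). *Assume that*

* *(H1) $\mathcal V$ has reflexive coequalisers and coreflexive equalisers;*
* *(H2) $B\otimes-$ preserves reflexive coequalisers.*

*Then the following are equivalent:*

* *(i) $B$ has an anti-multiplicative and anti-comultiplicative right antipode;*
* *(ii) $F$ is Frobenius;*
* *(iii) the natural transformation $\sigma$ is a split monomorphism, or equivalently an isomorphism;*
* *(iv) $\sigma_{B\otimes B}$, or equivalently the canonical map $i_B\colon B\to(B\otimes B)\otimes_B\mathbb 1$, is invertible.*

We remove both hypotheses.

**Theorem A.** *Let $B$ be a bimonoid in any braided monoidal category.*

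1. *$F$ is Frobenius if and only if $B$ has a right antipode $S$ as in (i) and the idempotent $\mu(M\otimes S)\delta$ splits for every Hopf module $(M,\mu,\delta)$.*
2. *The splitting is automatic if idempotents split in $\mathcal V$, or if $F$ has an adjoint on either side. In particular, it is automatic under either half of (H1).*
3. *Condition (i) holds if and only if $\sigma_{B\otimes B\otimes B}$ is defined and invertible, where the first tensor factor carries no structure.*

Theorem A is a special case of Theorem 2.1, which also dispenses with the braiding, and even with the monoidal structure on the underlying category.

Thus (i), (ii) and (iii) remain equivalent without (H2). The next theorem shows that (iv) does not, so the third tensor factor in Theorem A(3) is necessary.

**Theorem B.** *There is a complete and cocomplete abelian symmetric monoidal category, whose tensor product preserves limits in each variable, containing a bimonoid $B$ such that $i_B$ is invertible but $B$ has neither a left nor a right antipode.*

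Nichols and Taft [NT] found a one-sided Hopf algebra none of whose one-sided antipodes is a bialgebra anti-homomorphism. We separate the two halves of that condition.

**Theorem C.** *Over every field there is a bialgebra with an anti-multiplicative right antipode but no anti-comultiplicative one. There is also a bialgebra with an anti-comultiplicative right antipode but no anti-multiplicative one.*

**Earlier ideas used here.** Bespalov and Drabant [BD] used split idempotents in place of (co)equalisers for two-sided Hopf monoids. For bialgebras, the identities (I) and (C) below, the formula recovering $S$ from $\sigma^{-1}$, and the use of two left actions on $B\otimes B$ are due to Saracco [Sa]. In [BFS], (H2) is used to transport those actions to a coequaliser. We replace that step by a uniqueness argument on $B\otimes B\otimes B$. Uniqueness of the antipode in (i) is known for bialgebras; see [AMS, §2].

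## 2. The general theorem

We suppress associativity and unit constraints. An object also denotes its identity morphism, and $B^n$ means $B^{\otimes n}$.

An *entwined bimonoid* in a monoidal category $\mathcal V$ is an object $B$ with a monoid structure $(m,u)$, a comonoid structure $(\Delta,\varepsilon)$, and a morphism $\lambda\colon B^2\to B^2$ such that

$$\lambda(B\otimes m)=(m\otimes B)(B\otimes\lambda)(\lambda\otimes B),\qquad \lambda(B\otimes u)=u\otimes B,\tag{1}$$

$$(B\otimes\Delta)\lambda=(\lambda\otimes B)(B\otimes\lambda)(\Delta\otimes B),\qquad (B\otimes\varepsilon)\lambda=\varepsilon\otimes B,\tag{2}$$

$$\Delta m=(m\otimes B)(B\otimes\lambda)(\Delta\otimes B),\quad \Delta u=u\otimes u,\quad \varepsilon m=\varepsilon\otimes\varepsilon,\quad \varepsilon u=\mathrm{id}.\tag{3}$$

Precomposing the first equation of (3) with $u\otimes B$ gives

$$\lambda(u\otimes B)=\Delta.\tag{4}$$

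We treat two settings together.

* **(M)** $\mathcal V$ is any monoidal category, and $\mathcal A=\mathcal V$.
* **(E)** $\mathcal A$ is any category, and $\mathcal V$ is its category of endofunctors, written on the right. Thus $X\otimes B$ means $B(X)$, and $X\otimes f$ means the component $f_X$. Entwined bimonoids are then the *bimonads* of Mesablishvili and Wisbauer [MW].

### Hopf modules

A *Hopf module* is an object $M$ of $\mathcal A$ with an action $\mu\colon M\otimes B\to M$ and a coaction $\delta\colon M\to M\otimes B$ satisfying

$$\delta\mu=(\mu\otimes B)(M\otimes\lambda)(\delta\otimes B).$$

Put $\alpha=(m\otimes B)(B\otimes\lambda)\colon B^3\to B^2$. By (1)–(3), each $X\in\mathcal A$ gives two Hopf modules

$$FX=(X\otimes B,\ X\otimes m,\ X\otimes\Delta),\qquad P_X=(X\otimes B^2,\ X\otimes\alpha,\ X\otimes B\otimes\Delta).$$

The Hopf modules $B\otimes B$ and $B\otimes B\otimes B$ of Section 1 are $P_{\mathbb 1}$ and $P_B$.

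Call $f\colon X\to M$ *coinvariant* if $\delta f=f\otimes u$. Call $g\colon M\to X$ *invariant* if $g\mu=g\otimes\varepsilon$. When they exist, write $e_M\colon RM\to M$ for the equaliser of $\delta$ and $M\otimes u$, and $q_M\colon M\to LM$ for the coequaliser of $\mu$ and $M\otimes\varepsilon$. Call $M$ **balanced** if both exist and $\sigma_M=q_Me_M$ is invertible.

For a right antipode $S$, put $\pi_M=\mu(M\otimes S)\delta$. Call $S$ **regular** if

$$m(B\otimes S)\lambda=S\otimes\varepsilon,\tag{I}$$

$$\lambda(B\otimes S)\Delta=S\otimes u.\tag{C}$$

### Local braidings

Given $c\colon B^2\to B^2$, let $c_{1,n}\colon B\otimes B^n\to B^n\otimes B$ and $c_{n,1}\colon B^n\otimes B\to B\otimes B^n$ be the composites of $n$ copies of $c$ that move one factor across the others. Say that $f\colon B^i\to B^j$ *commutes with $c$* if

$$c_{1,j}(B\otimes f)=(f\otimes B)c_{1,i},\qquad c_{j,1}(f\otimes B)=(B\otimes f)c_{i,1}.$$

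Such morphisms are closed under composition and tensor product.

Call $B$ *locally braided* by $c$ if $m,u,\Delta,\varepsilon,c$ commute with $c$ and

$$\lambda=(B\otimes m)(c\otimes B)(B\otimes\Delta).$$

As with the local prebraidings of [MW], $c$ need not be invertible. A bimonoid in a braided category is an example, with $c=c_{B,B}$, and its Hopf modules are the usual ones. We call $S$ *anti-multiplicative* if $Sm=m(S\otimes S)c$, and *anti-comultiplicative* if $\Delta S=c(S\otimes S)\Delta$.

**Theorem 2.1.** *Let $B$ be an entwined bimonoid in setting (M) or (E).*

1. *$B$ has a regular right antipode if and only if every $P_X$ is balanced. In setting (M), this holds if and only if $P_B$ is balanced. A regular right antipode is unique.*
2. *If $B$ is locally braided, a right antipode is regular if and only if it is anti-multiplicative and anti-comultiplicative.*
3. *The following are equivalent:*
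   * *(a) $F$ is Frobenius;*
   * *(b) $F$ has a left and a right adjoint, and one is a retract of the other;*
   * *(c) every Hopf module is balanced;*
   * *(d) $B$ has a regular right antipode, and every idempotent $\pi_M$ splits in $\mathcal A$.*
4. *The splitting condition in (d) is automatic if idempotents split in $\mathcal A$, or if $F$ has an adjoint on either side.*

## 3. Proof of Theorem 2.1

The definitions are self-dual. Reversing all arrows keeps $\lambda$, $c$, $S$ and $\pi_M$, and exchanges $(m,u,\mu)$ with $(\Delta,\varepsilon,\delta)$. It exchanges invariant with coinvariant, (I) with (C), and anti-multiplicative with anti-comultiplicative.

**Lemma 3.1.** *$F$ has a right adjoint if and only if all $RM$ exist, and the adjoint is then $R$. The dual statement holds for $L$. Moreover:*

1. *$F$ is fully faithful and every $FX$ is balanced.*
2. *The morphism $j_X=X\otimes B\otimes u\colon X\otimes B\to P_X$ is the equaliser $e_{P_X}$.*
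3. *$P_X$ is balanced if and only if every morphism $X\otimes B\to Z$ extends uniquely along $j_X$ to an invariant morphism $P_X\to Z$.*

*Proof.* Module maps $h\colon FX\to M$ correspond to morphisms $f\colon X\to M$ by $f=h(X\otimes u)$ and $h=\mu(f\otimes B)$. If $h$ is colinear, then $f$ is coinvariant because $\Delta u=u\otimes u$. If $f$ is coinvariant, then (4) gives

$$\delta h=(\mu\otimes B)(M\otimes\lambda)(f\otimes u\otimes B)=(\mu\otimes B)(f\otimes\Delta)=(h\otimes B)(X\otimes\Delta).$$

So Hopf module maps $FX\to M$ correspond naturally to coinvariant morphisms $X\to M$. This proves the assertion about $R$, and dually that about $L$.

Suppose $f\colon X\to Y\otimes B$ satisfies $(Y\otimes\Delta)f=f\otimes u$. Applying $Y\otimes\varepsilon\otimes B$ gives $f=(Y\otimes u)(Y\otimes\varepsilon)f$. Hence the split monomorphism $Y\otimes u$ is the equaliser for the coaction $Y\otimes\Delta$. This proves part 2 and full faithfulness. Dually, $Y\otimes\varepsilon$ is the coequaliser for $FY$. Since $\varepsilon u=\mathrm{id}$, $FY$ is balanced.

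If $P_X$ is balanced, then $\sigma^{-1}q$ is a coequaliser restricting to the identity along $j_X$. This gives unique extensions. Conversely, assume unique extensions and let $p$ extend the identity. Then $p$ is a split epimorphism, and every invariant $g$ equals $(gj_X)p$. So $p$ is a coequaliser with $pj_X=\mathrm{id}$. ∎

**Lemma 3.2.** *Let $S$ be a right antipode and $M$ a Hopf module.*

1. *We have $Su=u$ and $\varepsilon S=\varepsilon$. Also $\pi_Mf=f$ for coinvariant $f$, and $g\pi_M=g$ for invariant $g$.*
2. *If (I) holds, $\pi_M$ is invariant. If (C) holds, $\pi_M$ is coinvariant.*
3. *If $S$ is regular, then $\pi_M$ is idempotent, and the following are equivalent: $RM$ exists; $LM$ exists; $\pi_M$ splits; $M$ is balanced.*
4. *If $S$ satisfies (I) and a right antipode $S'$ satisfies (C), then $S=S'$.*

*Proof.* Write $\pi=\pi_M$.

1. Precomposing $m(B\otimes S)\Delta=u\varepsilon$ with $u$ gives $Su=u$. For coinvariant $f$ we get $\pi f=\mu(f\otimes Su)=f$. The other assertions are dual.

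2. The Hopf module axiom, associativity and (I) give
$$\pi\mu=\mu\bigl(M\otimes[m(B\otimes S)\lambda]\bigr)(\delta\otimes B)=\mu(M\otimes S\otimes\varepsilon)(\delta\otimes B)=\pi\otimes\varepsilon.$$
The second assertion is dual.

3. Since $\pi$ is coinvariant, $\pi\pi=\pi$. Suppose $\pi=eq$ with $qe=\mathrm{id}$. Then $e=\pi e$ is coinvariant, and every coinvariant $f$ factors uniquely through it, as $e(qf)$. So $e$ is the equaliser. Dually $q$ is the coequaliser, and $M$ is balanced. Conversely, if the equaliser $e$ exists, then $\pi=er$ for some $r$. From $ere=\pi e=e$ we get $re=\mathrm{id}$, so $\pi$ splits. The case of $LM$ is dual.

4. By (I), the morphism $m(B\otimes S)\lambda(B\otimes S')\Delta$ equals $(S\otimes\varepsilon S')\Delta=S$. By (C), it equals $m(S'\otimes Su)=S'$. ∎

### Proof of part 1

Uniqueness follows from Lemma 3.2(4). If a regular right antipode exists, every $P_X$ is balanced by Lemmas 3.1(2) and 3.2(3).

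For the converse, consider the following property inside $\mathcal V$.

> $(U_n)$ Every $h\colon B^{n+1}\to Z$ has a unique invariant extension: a morphism $g\colon B^{n+2}\to Z$ with $g(B^n\otimes\alpha)=g\otimes\varepsilon$ and $g(B^{n+1}\otimes u)=h$.

In setting (M), $(U_1)$ says exactly that $P_B$ is balanced.

In setting (E), suppose all $P_X$ are balanced. Each component $h_X\colon X\otimes B^2\to X\otimes Z$ has a unique invariant extension $g_X$ to $P_{X\otimes B}$. For $f\colon X\to X'$, the morphisms $(f\otimes Z)g_X$ and $g_{X'}(f\otimes B^3)$ are invariant and have the same restriction. They are therefore equal. So $g$ is natural and $(U_1)$ holds.

It remains to construct a regular right antipode from $(U_1)$.

First, $(U_0)$ holds. Given $h\colon B\to Z$, let $g'$ be the invariant extension of $\varepsilon\otimes h$. Then $g'(u\otimes B^2)$ is an invariant extension of $h$. Any invariant extension $g$ of $h$ satisfies $\varepsilon\otimes g=g'$, and so equals $g'(u\otimes B^2)$.

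Let $p\colon B^2\to B$ be the invariant extension of the identity, and put $S=p(u\otimes B)$. Then $Su=u$. Associativity gives $(m\otimes B)(B\otimes\alpha)=\alpha(m\otimes B^2)$. Hence both

$$p(m\otimes B)\qquad\text{and}\qquad m(B\otimes p)$$

are invariant extensions of $m$. They are equal by $(U_1)$. Precomposing with $B\otimes u\otimes B$ yields

$$p=m(B\otimes S).$$

Since $\alpha(u\otimes B^2)=\lambda$, precomposing $p\alpha=p\otimes\varepsilon$ with $u\otimes B^2$ gives (I). Precomposing (I) with $u\otimes B$ and using (4) shows that $S$ is a right antipode.

Finally, apply Lemma 3.2(1),(2) to the Hopf module $P_{\mathbb 1}$ in $\mathcal V$. It shows that $\alpha(B^2\otimes S)(B\otimes\Delta)$ is an invariant extension of $B\otimes u$. So is $p\otimes u$, and the two are equal by $(U_0)$. Precomposing with $u\otimes B$ gives (C). ∎

### Proof of part 2

Let $S$ be an anti-multiplicative right antipode. Then

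$$\begin{aligned}
m(B\otimes S)\lambda
&=m(B\otimes m)(B\otimes S\otimes S)\,c_{1,2}\,(B\otimes\Delta)\\
&=m(m\otimes B)(B\otimes S\otimes S)(\Delta\otimes B)\,c\\
&=(\varepsilon\otimes S)c=S\otimes\varepsilon.
\end{aligned}$$

Together with the dual computation, this shows that for right antipodes

$$\text{anti-multiplicative}\Rightarrow\text{(I)},\qquad \text{anti-comultiplicative}\Rightarrow\text{(C)}.\tag{5}$$

Conversely, let $S$ be regular. Then $(U_1)$ holds, as shown above. By (I) and $Su=u$, the morphism $p=m(B\otimes S)$ is an invariant extension of the identity.

Since $\alpha$ and $\varepsilon$ commute with $c$,

$$(p\otimes B)c_{1,2}(B\otimes\alpha)=(p\otimes\varepsilon\otimes B)c_{1,3}=[(p\otimes B)c_{1,2}]\otimes\varepsilon.$$

Thus $(p\otimes B)c_{1,2}$ and $c(B\otimes p)$ are both invariant extensions of $c$. They are equal, and precomposing with $B\otimes u\otimes B$ gives

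$$(S\otimes B)c=c(B\otimes S).\tag{6}$$

The product $m_2=(m\otimes m)(B\otimes c\otimes B)$ on $B^2$ is associative, because $m$ is associative and commutes with $c$. We have $\alpha=m_2(B^2\otimes\Delta)$. Put

$$\nu=m_2(u\otimes B^3)=(B\otimes m)(c\otimes B).$$

Associativity of $m_2$ gives $\nu(B\otimes\alpha)=\alpha(\nu\otimes B)$. Hence $p\nu$ and $pc(B\otimes p)$ are both invariant extensions of $pc$, and so are equal. Precomposing with $B\otimes u\otimes B$ and using (6), we obtain

$$Sm=pc(B\otimes S)=m(S\otimes S)c.$$

Regularity is self-dual, so $S$ is also anti-comultiplicative. ∎

### Proof of parts 3 and 4

The implication (a)⇒(b) is clear. For (c)⇒(a), note that $\sigma\colon R\to L$ is then a natural isomorphism.

For (b)⇒(c), suppose that $L$ is a retract of $R$; the other case is dual. Let $h\colon FRM\to M$ be the counit. Since $F$ is fully faithful, $Rh$ is invertible. Its retract $Lh$ is therefore invertible. Naturality gives $\sigma_M\circ Rh=Lh\circ\sigma_{FRM}$, so $\sigma_M$ is invertible by Lemma 3.1(1).

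The equivalence (c)⇔(d) follows from part 1 and Lemma 3.2(3). Part 4 follows from Lemmas 3.1 and 3.2(3). This proves Theorem 2.1, and with it Theorem A. ∎

**Remark 3.3.** This contains the theorem of [BFS]. Indeed, suppose $i_B$ is invertible, and let $p$ be the coequaliser for $P_{\mathbb 1}$ with $p(B\otimes u)=\mathrm{id}$. If $B\otimes-$ preserves this one coequaliser, then $B\otimes p$ shows that $P_B$ is balanced.

**Remark 3.4.** The splitting condition cannot be omitted. Finite-dimensional vector spaces of dimension different from $3$ form a symmetric monoidal category. Let $B$ be the group algebra of the group of order $2$. The Hopf module $M=k^3\otimes B$ lies in this category, but $\pi_M$ has rank $3$ and does not split. So $F$ is not Frobenius, although $B$ is a Hopf monoid.

## 4. Proof of Theorem B

We work over $\mathbb C$ and use Sweedler notation. We construct a bialgebra with a truncated version $p$ of the division $a\otimes b\mapsto aS(b)$. We then show that $p$ is a coequaliser in the monoidal category that it generates together with the bialgebra operations.

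### 4.1. Words in free Hopf algebras

For $n\ge2$, let $H(n)$ be Takeuchi's free Hopf algebra on the $n\times n$ matrix coalgebra [Ta]. It has generators $x^s_{ij}$, for $s\ge0$ and $1\le i,j\le n$, and relations

$$\sum_a x^s_{ia}x^{s+1}_{ja}=\delta_{ij},\qquad \sum_a x^{s+1}_{ai}x^s_{aj}=\delta_{ij}.$$

Its structure maps are $\Delta x^s_{ij}=\sum_a x^s_{ia}\otimes x^s_{aj}$, $\varepsilon(x^s_{ij})=\delta_{ij}$ and $S(x^s_{ij})=x^{s+1}_{ji}$.

We use Chirvasitu's basis theorem [Ch, Proposition 2.1(a)], which says the following. Solve the first relation for its term $a=n$ when $s$ is even, and $a=1$ when $s$ is odd. Solve the second for its term $a=1$ when $s$ is even, and $a=n$ when $s$ is odd. These rewriting rules satisfy Bergman's diamond lemma. Thus the irreducible monomials form a basis, and rewriting computes expansions in that basis.

Call a factor $x^s_{ia}x^{s+1}_{ja}$ or $x^{s+1}_{ai}x^s_{aj}$, with any $a$, a *contraction*. The form of the rules gives three facts.

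* **(N1)** A monomial without contractions is irreducible. Each monomial produced by a rewriting step is either shorter than the original, or has the same length and contains a contraction.
* **(N2)** The expansion of an element of $S(H(n))$ involves no letter $x^0_{ij}$, since this subalgebra is generated by the letters with $s\ge1$.
* **(N3)** $S^2$ is injective, since it maps irreducible monomials injectively to irreducible monomials.

Let $H=\bigotimes_{n\ge2}H(n)$ be the union of the finite tensor products. This is a Hopf algebra with $S^2$ injective, and each $H(n)$ is a Hopf algebra retract of it.

A *word* of length $N$ with $r$ factors is a formal expression $W=w_1\otimes\cdots\otimes w_r$. Each $w_l$ is a possibly empty string of letters $S^s(b_{(i)})$ with $s\ge0$, and each index $i\in\{1,\dots,N\}$ occurs exactly once in $W$. A word defines a linear map $b\mapsto W(b)$ from any Hopf algebra to its $r$-th tensor power, compatibly with Hopf algebra maps. The word of length $0$ gives $b\mapsto\varepsilon(b)1^{\otimes r}$.

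Give the letter $S^s(b_{(i)})$ weight $(-1)^s$, and let $|w|$ be the total weight of a string $w$. A string is *positive* if it is empty, or if its first letter has $s=0$ and all its nonempty initial segments have positive weight. A word is positive if all its strings are.

A *cancelling pair* is a pair of adjacent letters in one string of the form

$$S^s(b_{(i)})S^{s+1}(b_{(i')})\quad\text{or}\quad S^{s+1}(b_{(i)})S^s(b_{(i')}),\qquad i'=i+(-1)^s.$$

A word without cancelling pairs is *reduced*. By the antipode axioms, deleting a cancelling pair and renumbering does not change the map $W$. Such a pair has weight $0$, so it cannot begin a positive string. Deleting it therefore preserves positivity and all the weights $|w_l|$.

**Lemma 4.1.** *Suppose a finite linear combination $\sum_W\beta_WW$ of distinct reduced positive words maps $H$ into $S(H)^{\otimes r}$. Then $\beta_W=0$ for every $W$ of nonzero length.*

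*Proof.* Otherwise, among the words with nonzero coefficient choose $W_0$ of maximal length $N\ge1$. Put $n=N+1$. By the retraction, the combination maps $H(n)$ into $S(H(n))^{\otimes r}$. Evaluate it at $b=x^0_{1n}$.

The word of length $0$ contributes zero. A word $W$ of length $1\le N'\le N$ contributes $\sum_aW[a]$, summed over the sequences $a=(a_0,\dots,a_{N'})$ in $\{1,\dots,n\}$ with $a_0=1$ and $a_{N'}=n$. Here $W[a]$ is the tensor of monomials obtained by substituting

$$S^s(b_{(i)})\longmapsto\begin{cases}x^s_{a_{i-1}a_i}&s\text{ even},\\ x^s_{a_ia_{i-1}}&s\text{ odd}.\end{cases}$$

Let $z=W_0[1,2,\dots,n]$. For this sequence, two adjacent letters give a contraction exactly when they form a cancelling pair. So $z$ has no contractions, and is a basis element of $H(n)^{\otimes r}$.

Suppose $W[a]=z$ as formal tensors of monomials. Then $N'=N$, and reading off the letters shows that $a_i=a_{i-1}+1$ for all $i$. Hence $a=(1,\dots,n)$ and $W=W_0$.

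By (N1), rewriting a tensor of monomials of total length at most $N$ never produces $z$. The coefficient of $z$ in the expansion of $\sum_W\beta_WW(x^0_{1n})$ is therefore $\beta_{W_0}\ne0$. But $z$ contains a letter $x^0_{ij}$, because $W_0$ is positive and has nonzero length. This contradicts (N2). ∎

### 4.2. Truncated division

Let $t$ be a central grouplike variable, and consider the sub-bialgebra

$$B=\mathbb C1\oplus\bigoplus_{d\ge1}Ht^d\ \subset\ H[t].$$

Define $p\colon B\otimes B\to B$ by

$$p(at^d\otimes bt^e)=\begin{cases}aS(b)\,t^{d-e}&d>e,\\ \varepsilon(a)\varepsilon(b)1&d\le e.\end{cases}$$

Here and below, the coefficient of $t^0$ is a scalar. Write $(x\otimes y)\cdot z=xz_{(1)}\otimes yz_{(2)}$ for the action $\alpha$. Directly from the definition,

$$p(x\otimes1)=x,\qquad p((x\otimes y)\cdot z)=p(x\otimes y)\varepsilon(z).\tag{7}$$

Call $m,u,\Delta,\varepsilon,p$ and the flip the *generators*. Call a map *elementary* if it is a composite of maps $B^i\otimes g\otimes B^j$ with $g$ a generator. Let $\mathcal P$ be the category whose objects are the $B^r$, $r\ge0$, and whose morphisms are the linear combinations of elementary maps. It is a small $\mathbb C$-linear symmetric monoidal category, and $B$ is a bimonoid in it.

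For a positive word $W$ and $e\ge1$, put

$$W_e(b)=w_1t^{e|w_1|}\otimes\cdots\otimes w_rt^{e|w_r|}\in B^r.$$

**Lemma 4.2.** *For every elementary $h\colon B\to B^r$ there is a reduced positive word $W$ with $h(bt^e)=W_e(b)$ for all $b\in H$ and $e\ge1$.*

*Proof.* It suffices to find a positive word, since we can then delete cancelling pairs. The identity is given by the word $b_{(1)}$. We check that each generator preserves the required form, after renumbering the Sweedler indices.

The flip exchanges two strings, $m$ concatenates two strings, $u$ inserts an empty string, and $\varepsilon$ deletes a string. The map $\Delta$ replaces a string by two strings with the same sequence of exponents $s$. All these operations preserve positivity.

Now apply $p$ to positive strings $w,w'$. If $|w|\le|w'|$, they are replaced by one empty string. If $|w|>|w'|$, they are replaced by $wS(w')$, where $S(w')$ is $w'$ reversed with all exponents increased by one. This string has weight $|w|-|w'|$ and begins with the nonempty string $w$. An initial segment extending beyond $w$ has weight $|w|-|w'|+|v|>0$, for some possibly empty initial segment $v$ of $w'$. So it is positive. ∎

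**Proposition 4.3.** *In $\mathcal P$, the morphism $p$ is a coequaliser of $\alpha$ and $B^2\otimes\varepsilon$.*

*Proof.* By (7), $p$ is an invariant split epimorphism. We must show that every invariant $f\colon B^2\to B^r$ in $\mathcal P$ equals $f(B\otimes u)p$. Subtracting the latter, we may assume that $f(x\otimes1)=0$ for all $x$, and must prove $f=0$.

Every generator preserves counits, so $\varepsilon^{\otimes r}f$ is a scalar multiple of $\varepsilon\otimes\varepsilon$. Evaluating at $1\otimes1$ gives

$$\varepsilon^{\otimes r}f=0.\tag{8}$$

For $l\in\mathbb Z$, define $g_l\colon H\to B^r$ by $g_l(a)=f(at^d\otimes t^e)$, where $d\ge1$, $e\ge0$ and $d-e=l$. Invariance under the action of $t$ shows that this does not depend on the choice of $d,e$. Moreover,

$$(at^d\otimes bt^e)\cdot t^2=\bigl(aS(b_{(1)})t^{d+1}\otimes t^{e+1}\bigr)\cdot b_{(2)}t.$$

Applying $f$, we get for all $d,e\ge0$

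$$f(at^d\otimes bt^e)=g_{d-e}(aS(b)).\tag{9}$$

So it suffices to show that every $g_l$ vanishes.

*Case $l>0$.* Here $g_l(a)=f(at^l\otimes1)=0$.

*Case $l=0$.* For $d\ge1$, the sub-bialgebra $B^{(d)}=\mathbb C1\oplus\bigoplus_{j\ge1}Ht^{jd}$ is closed under $p$. Hence $g_0(a)=f(at^d\otimes t^d)$ lies in $(B^{(d)})^{\otimes r}$ for every $d\ge1$. It is therefore a multiple of $1^{\otimes r}$, and it vanishes by (8).

*Case $l=-e<0$.* The sub-bialgebra $B'=\mathbb C1\oplus\bigoplus_{d\ge1}S(H)t^d$ is closed under $p$. By (9),

$$f(1\otimes bt^e)=g_l(S(b))=f(S(b)t\otimes t^{e+1})\in(B')^{\otimes r}.$$

By Lemma 4.2, the left side equals $\sum_W\beta_WW_e(b)$ for distinct reduced positive words $W$, with coefficients independent of $b$. Setting $t=1$ shows that $\sum_W\beta_WW$ maps $H$ into $S(H)^{\otimes r}$. By Lemma 4.1, only the word of length $0$ can have a nonzero coefficient. That coefficient vanishes by (8). Thus $g_lS=0$.

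Finally, $\theta(at^d)=S^2(a)t^d$ defines an injective map $B\to B$ that commutes with all the generators. Therefore $\theta^{\otimes r}g_l=g_lS^2=0$, and so $g_l=0$. ∎

### 4.3. Completing the category

Let $\widehat{\mathcal P}$ be the category of linear functors $\mathcal P\to\mathrm{Vec}_{\mathbb C}$. It is abelian, complete and cocomplete, with limits and colimits computed pointwise. Day convolution [Da] makes it closed symmetric monoidal, and makes the Yoneda embedding $\mathcal P^{\mathrm{op}}\to\widehat{\mathcal P}$, $X\mapsto\mathcal P(X,-)$, strong symmetric monoidal.

Put $\mathcal V=\widehat{\mathcal P}^{\,\mathrm{op}}$. This is a complete and cocomplete abelian symmetric monoidal category whose tensor product preserves limits in each variable. It contains $\mathcal P$ as a full symmetric monoidal subcategory.

By Proposition 4.3,

$$\mathcal P(B,-)\to\mathcal P(B^2,-)\rightrightarrows\mathcal P(B^3,-)$$

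is a pointwise equaliser. So $p$ remains a coequaliser in $\mathcal V$, and $i_B=p(B\otimes u)$ is the identity.

A left or right antipode of $B$ in $\mathcal V$ would belong to $\mathcal P$. It would then be a one-sided antipode of the ordinary bialgebra $B$, and would give the grouplike element $t$ a one-sided inverse. This is impossible, because $B$ is nonnegatively graded and $t$ has degree $1$. Theorem B follows. ∎

## 5. Proof of Theorem C

Fix a field $k$. By [GNT, Example 21], in the right-handed form recalled in [Sa], there is a $k$-bialgebra $H$ with an anti-multiplicative and anti-comultiplicative right antipode $S$ that is not a left antipode. Write $*$ for convolution.

By (5) and Lemma 3.2(4), an anti-multiplicative right antipode and an anti-comultiplicative right antipode of the same bialgebra must coincide. It therefore suffices to construct, for each of the two kinds, a bialgebra with two distinct right antipodes of that kind.

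### Two anti-multiplicative right antipodes

Every element of $H$ lies in the span of the entries of a finite square matrix $X=(x_{ij})$ with $\Delta x_{ij}=\sum_lx_{il}\otimes x_{lj}$ and $\varepsilon(x_{ij})=\delta_{ij}$. Since $S$ is not a left antipode, we can choose such an $n\times n$ matrix for which $Y=(S(x_{ij}))$ satisfies $XY=1\ne YX$. Let $w$ be a nonzero column of $1-YX$. Then $Xw=0$.

Let $A$ be the algebra obtained by freely adjoining $z_1,\dots,z_n$ to $H$. It is a bialgebra containing $H$, with

$$\Delta z_i=\sum_jx_{ij}\otimes z_j+z_i\otimes1,\qquad\varepsilon(z_i)=0.$$

Write $z$ for the column $(z_i)$. For $s\in\{0,1\}$, extend $S$ to an algebra anti-endomorphism $T_s$ of $A$ by

$$T_s(z)=-Yz+sw.$$

Then $(\mathrm{id}*T_s)(z)=XT_s(z)+z=0$. Because $T_s$ is anti-multiplicative, the elements $a$ with $a_{(1)}T_s(a_{(2)})=\varepsilon(a)1$ form a subalgebra. This subalgebra contains $H$ and all the $z_i$. Hence $T_0$ and $T_1$ are distinct anti-multiplicative right antipodes of $A$.

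### Two anti-comultiplicative right antipodes

Consider triples consisting of a coalgebra, a coalgebra map from it to $H$, and a linear map from it to $H$. There is a terminal such triple $(D,f,\xi)$. To construct it, take the cofree coalgebra on $H\oplus H$ [Sw, §6.4], with its two projections $f,\xi$ to $H$. Then let $D$ be the sum of all subcoalgebras on which $f$ is a coalgebra map. Applying terminality to $(H,\mathrm{id},0)$ shows that $f\colon D\to H$ is surjective.

By terminality, there are unique coalgebra maps $D\otimes D\to D$ and $k\to D$, written as a product and a unit, such that

$$f(ab)=f(a)f(b),\quad \xi(ab)=f(a)\xi(b)+\xi(a)\varepsilon(b),\qquad f(1)=1,\quad\xi(1)=0.$$

Associativity and unitality hold after applying $f$ and $\xi$, so they hold by uniqueness. Thus $D$ is a bialgebra.

In the convolution algebra $\mathrm{Hom}(D,H)$ we have $f*Sf=1$. The element $\omega=1-Sf*f$ satisfies $f*\omega=0$. It is nonzero, because $f$ is surjective and $S$ is not a left antipode. For $s\in\{0,1\}$, let $T_s\colon D^{\mathrm{cop}}\to D$ be the coalgebra map determined by

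$$fT_s=Sf,\qquad \xi T_s=-Sf*\xi+s\omega.$$

Put $\gamma=\mathrm{id}*T_s-u\varepsilon$. Then $\varepsilon\gamma=0$, $f\gamma=0$ and $\xi\gamma=f*(\xi T_s)+\xi=0$. Anti-comultiplicativity of $T_s$ gives

$$\Delta\gamma(b)=b_{(1)}T_s(b_{(3)})\otimes\gamma(b_{(2)})+\gamma(b)\otimes1.$$

So $J=\gamma(D)$ is a coideal on which $f$ and $\xi$ vanish. By terminality, the projection $D\to D/J$ has a left inverse. Hence $J=0$, and $T_0,T_1$ are distinct anti-comultiplicative right antipodes of $D$. ∎

**Remark 5.1.** For the bialgebra $A$ with right antipode $T_0$, each $\pi_M$ is invariant and fixes the coinvariants, by (5) and Lemma 3.2. So every $\sigma_M$ is injective, and hence a split monomorphism of vector spaces. Yet $F$ is not Frobenius, by Theorems A and C. The splitting in condition (iii) must therefore be natural in $M$. The objectwise wording in the introduction of [BFS] has to be read in this way.
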